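\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{Bayesian Updating and Collective Decisions under Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which rules for aggregating preferences under ambiguity respect non-spurious unanimity and commute with Bayesian updating. Individuals have heterogeneous tastes and one or several priors. Our first theorem shows that a dynamically consistent society must be utilitarian in tastes and must adopt all the priors of a fixed group. Our second theorem concerns a society that ranks all acts and is consistent in comparisons with a sure status quo. The solutions are exactly the generalized medians of lower and upper expected social utilities. Both theorems hold because unanimity and updating together imply a form of Arrow's independence: society can vote on beliefs but cannot average them. The characterizations need only three states and apply whenever one conceivable state has been ruled out.
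\end{abstract}

\section{Introduction}

Collective decisions under ambiguity are seldom made once and for all. A committee on climate or health policy meets repeatedly. Its members disagree about both ends and probabilities, and between meetings they learn. Which procedure can such a body use at every meeting, if it is to respect the unanimous judgments of its members and if its verdicts are not to depend on the date of the meeting?

We ask this question in the framework of \citet{danan}, where each individual has a utility function and a set of priors, and compares acts as in \citet{bewley}. The unrestricted Pareto principle leads to impossibility under heterogeneous beliefs \citep{hz,mongin}, so we follow \citet{danan} in imposing it only where tastes do not conflict. They showed that this \emph{common-taste Pareto principle} makes social tastes utilitarian and bounds the social belief set from above. \citet{kn} obtained a lower bound from the dual principle, Pareto$^*$, which protects unanimous reservations of judgment. These bounds leave a continuum of rules, including all weighted averages, and they do not say how to rank all acts. To the common-taste Pareto principle we add one requirement:
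\begin{quote}
If two policies differ only in an event $G$, then society should rank them in the same way before and after everyone learns that $G$ has occurred.
\end{quote}

The requirement that aggregation and updating commute goes back to \citet{madansky} and \citet{raiffa}, and it has been hard to reconcile with unanimity. Averaging priors with fixed weights violates it unless there is a dictator \citep{genest}. For a society that maximizes expected utility, \citet{dietrich} showed that commutation, continuity, and a weaker Paretian condition lead to geometric pooling, which can reject a policy that everyone prefers. \citet{yang} allowed society to be sensitive to ambiguity and, under a monotonicity axiom across profiles, again obtained dictatorship. On the positive side, \citet{sq} observed that taking the convex hull of individual priors commutes with conditioning. To our knowledge, the set of all solutions has not been identified.

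We identify it in two theorems. The first allows the social ranking to be incomplete and does not assume that it has a multiprior form. It shows that \textbf{society must be utilitarian in tastes, and its belief set must be the convex hull of the belief sets of a fixed group.} Consequently, there is only one way of treating individual beliefs symmetrically. Moreover, the common-taste Pareto$^*$ principle is a consequence of the other axioms.

The second theorem concerns a society that has to rank all acts. Full consistency is then dictatorial at best, so we require it only when a policy is compared with a sure status quo. This is the form of consistency satisfied by prior-by-prior updating in the maxmin model. We show that \textbf{society must evaluate each act by a generalized median of the lower and upper expected social utilities computed with the individual beliefs.} For example, when an odd number of individuals have single priors, the median of their expectations of social utility is a solution. It is complete, transitive, symmetric in beliefs, and Paretian under common tastes. The same characterization holds when the individuals themselves have maxmin or more general ambiguity preferences.

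The two theorems have a common cause. Updating rescales each individual's stake in a decision by a factor that differs across individuals, while leaving its sign unchanged. We prove that society can therefore use nothing but the signs. Thus, a form of the independence axiom of \citet{arrow}, which is usually assumed, is here derived from unanimity and Bayes' rule.

Section \ref{sec:ex} illustrates the problem with a committee of three, and Section \ref{sec:model} sets up the model. The two theorems are in Section \ref{sec:main}. Section \ref{sec:dis} treats other individual preferences, a dual result for Pareto$^*$, and the limits of the theorems. All proofs are in the Appendix.

\section{Illustrative Example}\label{sec:ex}

Three commissioners with the same tastes compare a reform with a status quo that yields utility $0$. The reform yields $100$ in state $s_1$, $-100$ in state $s_2$, and $0$ in state $s_3$. The decision matters only in the event $G=\{s_1,s_2\}$. The table shows the value of the reform before and after $G$ is learned.

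\begin{center}
\begin{tabular}{lcrr}
\hline
 & Prior & Before & After\\
\hline
Commissioner 1 & $(0.60,\ 0.20,\ 0.20)$ & $40$ & $50$\\
Commissioner 2 & $(0.02,\ 0.08,\ 0.90)$ & $-6$ & $-60$\\
Commissioner 3 & $(0.08,\ 0.12,\ 0.80)$ & $-4$ & $-20$\\
\hline
Average & & $10$ & $-10$\\
Median & & $-4$ & $-20$\\
\hline
\end{tabular}
\end{center}

No commissioner changes her mind. Yet a committee that averages beliefs adopts the reform if it meets early and rejects it if it meets late. The normalized geometric mean of the priors, approximately $(0.132,0.166,0.702)$, avoids such reversals but fails to respect unanimity. The policy $(30,-70,10)$ is worth $6$, $4$, and $2$ to the commissioners, and about $-0.7$ under the geometric mean.

Two other procedures avoid both defects. The first prefers one policy to another when all three priors do. It is fully consistent over time, but it cannot rank the reform against the status quo. The second ranks policies by their median expected utility. It is complete, and it prefers a policy to a sure outcome exactly when a majority does, so that this comparison is unaffected by timing.

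The median is not consistent in all comparisons. If both policies paid $65$ in $s_3$, it would initially rank the reform higher ($52.5$ against $52$) and reverse the ranking after $G$. Our theorems show that this trade-off is unavoidable, and that every solution is a variant of one of these two procedures.

\section{Model}\label{sec:model}

Let $\Omega$ be a finite or infinite set of \emph{states} with at least three elements. An \emph{event} is a nonempty finite subset of $\Omega$, interpreted as the states not yet ruled out. It is \emph{proper} if it differs from $\Omega$, so all events are proper when $\Omega$ is infinite. \emph{Outcomes} form a convex subset $X$ of a real vector space. An \emph{act} on an event $E$ is an element of $X^E$. Acts are mixed state by state, and outcomes are regarded as constant acts. For $p,a\in\R^E$, let $p\cdot a=\sum_{s\in E}p(s)a(s)$.

Each individual $i\in N=\{1,\dots,n\}$, where $n\ge 2$, has a nonconstant affine utility function $u_i$ on $X$. These tastes are fixed throughout. We assume that they are \emph{c-directed}: for all $x,y\in X$, there are $x^*,x_*\in X$ such that
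\[
u_i(x^*)\ge \max\{u_i(x),u_i(y)\}\quad\text{and}\quad u_i(x_*)\le\min\{u_i(x),u_i(y)\}\quad\text{for all } i\in N .
\]
This holds if there are common best and worst outcomes, or if outcomes include unbounded amounts of a good that everyone values. Tastes may otherwise conflict arbitrarily.

A \emph{belief set} on $E$ is a nonempty compact convex set of strictly positive probability distributions on $E$. A \emph{profile} on $E$ is a list $\bP=(P_1,\dots,P_n)$ of belief sets on $E$. The \emph{Bewley preference relation} associated with $(u_i,P_i)$ is given by
\[
f\succsim_i^{\bP} g\iff p\cdot(u_i\circ f)\ge p\cdot (u_i\circ g)\ \text{ for all }p\in P_i .
\]
On learning an event $G\subseteq E$, individual $i$ updates $P_i$ to $P_i|G=\{p(\cdot\mid G):p\in P_i\}$. The updated profile is $\bP|G$.

A \emph{social preference} on $E$ is a reflexive and transitive relation $\succsim$ on $X^E$ such that
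\begin{itemize}
\item[(S1)] its restriction to outcomes is represented by a nonconstant affine function;
\item[(S2)] if $f(s)\succsim g(s)$ for all $s\in E$, then $f\succsim g$;
\item[(S3)] for all acts $f,g,h$, the sets $\{\lambda\in[0,1]:\lambda f+(1-\lambda)g\succsim h\}$ and $\{\lambda\in[0,1]:h\succsim\lambda f+(1-\lambda)g\}$ are closed.
\end{itemize}
These conditions admit Bewley preferences as well as the subjective expected utility (SEU), maxmin, variational, and smooth ambiguity models.

We consider two domains. The \emph{Bewley domain} consists of all profiles on all events, and the \emph{SEU domain} consists of those in which every $P_i$ is a singleton. Unless stated otherwise, our results hold on each of them. A \emph{rule} assigns a social preference $\succsim_{\bP}$ on $E$ to each profile $\bP$ on $E$ in the domain. We assume no continuity in $\bP$ and no symmetry among states. A rule satisfies \emph{Completeness} if every $\succsim_\bP$ is complete, and \emph{Belief Anonymity} if permuting $P_1,\dots,P_n$ never changes $\succsim_\bP$.

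\section{Preference Aggregation}\label{sec:main}

\subsection{Bayesian Consistency}

Acts $f$ and $g$ on $E$ \emph{have no taste disagreement} if all individuals order the outcomes in $\conv(f(E)\cup g(E))$ identically. The first axiom is due to \citet{danan}.

\begin{axiom}[Common-Taste Pareto]
At every profile $\bP$, if $f$ and $g$ have no taste disagreement and $f\succsim_i^\bP g$ for all $i\in N$, then $f\succsim_\bP g$.
\end{axiom}

\emph{Common-Taste Pareto$^*$} \citep{kn} is the same statement with $\not\succsim$ in place of $\succsim$ in both the premise and the conclusion. We do not assume it.

The second axiom asks of society a property that every individual has.

\begin{axiom}[Bayesian Consistency]
For every profile $\bP$ on $E$, every event $G\subseteq E$, and all acts $f,g$ that coincide on $E\setminus G$,
\[
f\succsim_\bP g\iff f|_G\succsim_{\bP|G}g|_G .
\]
\end{axiom}

\begin{theorem}\label{thm1}
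Consider the following statements about a rule:
\begin{enumerate}
\item[(i)] Common-Taste Pareto and Bayesian Consistency hold;
\item[(ii)] there exist $\alpha\in\R^n_+\setminus\{0\}$ and a nonempty set $D\subseteq N$ such that, at every profile $\bP$, $\succsim_\bP$ is the Bewley preference relation associated with
\[
u_0=\sum_{i\in N}\alpha_iu_i\qquad\text{and}\qquad P_0=\conv\Big(\bigcup_{i\in D}P_i\Big).
\]
\end{enumerate}
Then (ii) implies (i), and (i) implies the restriction of (ii) to profiles on proper events. In particular, the statements are equivalent when $\Omega$ is infinite.
\end{theorem}

Neither the weights $\alpha$ nor the group $D$ can depend on beliefs, and the two are unrelated. In particular, all tastes can receive positive weight. Beliefs, by contrast, cannot be weighted at all: an individual either has a veto or is ignored. \citet{cres} and \citet{hill} characterized rules that average the individual belief sets using a set of weight vectors. Theorem \ref{thm1} shows that such a rule is consistent with updating only when that set is a face of the simplex, and that there are no other candidates.

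\begin{corollary}\label{cor1}
Suppose that Common-Taste Pareto and Bayesian Consistency hold. Then:
\begin{enumerate}
\item[(a)] Common-Taste Pareto$^*$ holds at every profile on a proper event;
\item[(b)] Belief Anonymity implies $D=N$;
\item[(c)] Completeness is impossible on the Bewley domain, and on the SEU domain it implies that $D$ is a singleton.
\end{enumerate}
\end{corollary}

Part (a) gives a dynamic foundation to the principle of \citet{kn}. A society that respects unanimous judgments and updates consistently must also respect unanimous reservations. Part (b) selects a single belief set between the known bounds, namely the upper bound itself. Part (c) contains, for proper events, the dictatorship theorem of \citet{yang} without his monotonicity axiom.

The idea of the proof is easiest to see with single priors. Take two gambles on disjoint events, and suppose that each individual's two expected gains have the same sign. Merge the two problems into one, choosing each individual's relative probability of the two events so that she is indifferent between the gambles. Society must then be indifferent too. By consistency, it reaches the same verdict in the two original problems. Hence its verdict depends only on who is in favor. The Appendix reaches this conclusion for belief sets, using just one state outside the current event.

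The last step adapts the oligarchy argument of \citet{gibbard} and \citet{weymark}, with bets on three states as the alternatives. \citet{cmz} give a version of that argument for sets of desirable gambles. These works assume independence of irrelevant alternatives, which we derive.

\subsection{Status-Quo Consistency}

Corollary \ref{cor1}(c) shows that a society that must always decide needs a weaker notion of consistency. We keep the requirement for the question of whether to replace a sure outcome by a policy.

\begin{axiom}[Status-Quo Consistency]
For every profile $\bP$ on $E$, every event $G\subseteq E$, every $x\in X$, and every act $f$ that equals $x$ on $E\setminus G$,
\[
f\succsim_\bP x\iff f|_G\succsim_{\bP|G}x .
\]
\end{axiom}

For a single decision maker, this type of condition characterizes prior-by-prior updating of maxmin preferences \citep{pires} and of dual-self preferences \citep{cfil}.

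To state the result, give each individual a cautious vote and a hopeful vote. Let $K=N\times\{-,+\}$. For a profile $\bP$ on $E$ and $a\in\R^E$, define $e(\bP,a)\in\R^K$ by
\[
e_{i-}(\bP,a)=\min_{p\in P_i}p\cdot a,\qquad e_{i+}(\bP,a)=\max_{p\in P_i}p\cdot a .
\]
A \emph{generalized median} on $\R^K$ is a function of the form
\begin{equation}\label{eq:M}
M(z)=\max_{\emptyset\ne C\subseteq K}\ \min\Big\{\tau_C,\ \min_{k\in C}z_k\Big\},
\end{equation}
where $\tau_C\in[-\infty,+\infty]$ are constants and $\tau_K=+\infty$. The constant $\tau_C$ is the highest value that the coalition $C$ is entitled to certify. Thus $M(z)\ge c$ exactly when some coalition entitled to certify $c$ agrees that the value is at least $c$.

\begin{theorem}\label{thm2}
Consider the following statements about a rule:
\begin{enumerate}
\item[(i)] Common-Taste Pareto, Status-Quo Consistency, and Completeness hold;
\item[(ii)] there exist $\alpha\in\R^n_+\setminus\{0\}$ and a generalized median $M$ such that, at every profile $\bP$, $\succsim_\bP$ is represented by
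\[
V_\bP(f)=M\big(e(\bP,u_0\circ f)\big),\qquad\text{where } u_0=\sum_{i\in N}\alpha_iu_i .
\]
\end{enumerate}
Then (ii) implies (i), and (i) implies the restriction of (ii) to profiles on proper events. In particular, the statements are equivalent when $\Omega$ is infinite.
\end{theorem}

Tastes are still averaged, but beliefs are put to a vote. Society takes the median of the expectations of a given act, rather than an expectation under some median prior. Since each act receives a number, there are no voting cycles. Theorem \ref{thm2} also settles which completions of an incomplete social ranking are compatible with updating. For example, no rule in the theorem takes a fixed interior average of the lowest and highest expectations.

The functions \eqref{eq:M} are the unanimity-respecting voting schemes that \citet{moulin} derived from strategy-proofness on single-peaked domains; see \citet{dl} for a recent strategic case for medians in judgment aggregation. No strategic requirement is imposed here. When all $\tau_C$ are infinite and priors are single, the resulting rules are special cases of those in \citet{ag} and \citet{yang}. What is new is that unanimity and updating single out generalized medians among all rules.

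Familiar conditions narrow the class further. A social preference satisfies \emph{certainty independence} if mixing two acts with the same outcome, with the same weight in $[0,1)$ on that outcome, never changes their ranking. It is \emph{uncertainty averse} if its upper contour sets are convex.

\begin{corollary}\label{cor2}
Suppose that the axioms in Theorem \ref{thm2}(i) hold. At profiles on proper events:
\begin{enumerate}
\item[(a)] if all social preferences satisfy certainty independence, then every $\tau_C$ can be taken in $\{-\infty,+\infty\}$;
\item[(b)] under Belief Anonymity on the SEU domain, $V_\bP(f)$ is the median of the $n$ expectations of $u_0\circ f$ and $n-1$ constants in $[-\infty,+\infty]$;
\item[(c)] under Belief Anonymity, if all social preferences are uncertainty averse, then
\[
V_\bP(f)=\min_{i\in N}\ \min_{p\in P_i}\ p\cdot(u_0\circ f).
\]
\end{enumerate}
\end{corollary}

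\section{Discussion}\label{sec:dis}

\subsection{Individuals with complete ambiguity preferences}

Theorem \ref{thm2} does not depend on the incompleteness of individual preferences. An \emph{evaluation} on $E$ is a function $I:\R^E\to\R$ with two properties. First, $I(\lambda a+c)=\lambda I(a)+c$ for all $\lambda\ge0$ and $c\in\R$. Second, for some $\eta>0$, $I(a)-I(b)\ge\eta\sum_s(a(s)-b(s))$ whenever $a\ge b$. Suppose that individual $i$ ranks acts by $I_i(u_i\circ f)$. These are the invariant biseparable preferences of \citet{gmm} with a full-support condition. They include the full-support maxmin, Choquet, and $\alpha$-maxmin models.

Write $aGc$ for the vector equal to $a$ on $G$ and to $c$ elsewhere. As in \citet{pires}, the update $I|G$ assigns to $a\in\R^G$ the unique $c$ such that $I(aGc)=c$. Let the domain consist either of all profiles of evaluations, or of all profiles of maxmin evaluations $a\mapsto\min_{p\in P}p\cdot a$ with $P$ a belief set. The axioms carry over word for word.

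\begin{proposition}\label{prop1}
Let $\Omega$ be infinite. On either of these domains, the following are equivalent:
\begin{enumerate}
\item[(i)] Common-Taste Pareto, Status-Quo Consistency, and Completeness hold;
\item[(ii)] there exist $\alpha\in\R^n_+\setminus\{0\}$ and a generalized median $M$ on $\R^N$ such that, with $u_0=\sum_i\alpha_iu_i$, the social preference at every profile is represented by
\[
M\big(I_1(u_0\circ f),\dots,I_n(u_0\circ f)\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Pareto$^*$ in place of Pareto}

Theorem \ref{thm1} has a dual, in which only reservations of judgment are respected. Suppose that each $\succsim_\bP$ is a Bewley preference relation with belief set $P_0(\bP)$. Call the rule \emph{neutral} if relabeling the states of a profile, by any bijection between events, relabels $P_0(\bP)$ in the same way.

\begin{proposition}\label{prop2}
Let $\Omega$ be infinite, and consider a neutral rule of this kind that satisfies Bayesian Consistency. The following are equivalent:
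\begin{enumerate}
\item[(i)] Common-Taste Pareto$^*$ holds;
\item[(ii)] there exist $\alpha\in\R^n_+\setminus\{0\}$ and $i^*\in N$ such that, at every profile $\bP$, social tastes are represented by $\sum_i\alpha_iu_i$ and $P_0(\bP)\supseteq P_{i^*}$.
\end{enumerate}
\end{proposition}

In a static problem, Common-Taste Pareto$^*$ only asks society to retain some mixture of each combination of individual priors \citep[Theorem 2]{kn}. Under updating, it gives a fixed individual a veto.

\subsection{Limits of the theorems}

When $\Omega$ is finite, the theorems do not determine the whole social preference at profiles on $\Omega$ itself. By consistency, they still determine every comparison between acts that agree in some state (Theorem \ref{thm1}), and every comparison between an outcome $x$ and an act that yields $x$ in some state (Theorem \ref{thm2}).

The exception cannot be removed. Let $|\Omega|=3$, and let all individuals hold the same disc $P$ in the interior of the simplex. Let $P'\subsetneq P$ be the polygon spanned by the points of $P$ at which the odds of one state against another are extreme. Then $P'|G=P|G$ for every proper event $G$. Replacing $P$ by $P'$ at this one profile, in the convex-hull rule or in its maxmin version, therefore preserves the axioms of the corresponding theorem.

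Finally, a rule in our sense uses current beliefs only. A society that remembers past forecasts can average priors and revise the weights in light of performance \citep{raiffa}, and \citet{yang} argues against commutation on these grounds. Our theorems show that, without such a record, averaging has to give way to voting.

\section*{APPENDIX}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Real numbers are identified with constant vectors, inequalities between vectors are coordinatewise, and $\one_s$ is the indicator of $s$. We often specify a belief set by a compact convex set of strictly positive vectors, to be normalized afterwards. Normalization preserves compactness, convexity, and the sign of $q\cdot g$, and it turns restriction to $G$ into conditioning on $G$. Our constructions stay within the SEU domain when they start there.

We use two elementary facts about tastes. First, by c-directedness and induction, every finite set of outcomes has a unanimous upper bound $x^*$ and a unanimous lower bound $x_*$. Since each $u_i$ is nonconstant, we can choose them with $u_i(x^*)>u_i(x_*)$ for all $i$. Acts with values in the segment $[x_*,x^*]$ then have no taste disagreement.

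Second, let $u_0=\sum_i\alpha_iu_i$ with $\alpha\in\R^n_+\setminus\{0\}$. Then $u_0$ is nonconstant. If $f$ and $g$ have no taste disagreement, each $u_i$ is a positive affine transformation of $u_0$ on $\conv(f(E)\cup g(E))$, so
\begin{equation}\label{eq:ct}
f\succsim_i^\bP g\iff p\cdot(u_0\circ f)\ge p\cdot(u_0\circ g)\ \text{ for all }p\in P_i .
\end{equation}

\subsection{Preliminary lemmas}

In this subsection and the next, the rule satisfies Common-Taste Pareto and Status-Quo Consistency. Note that Bayesian Consistency implies the latter.

\begin{lemma}\label{lem1}
There is $\alpha\in\R^n_+\setminus\{0\}$ such that $u_0=\sum_i\alpha_iu_i$ represents every $\succsim_\bP$ on outcomes. Moreover, if $p\cdot(u_0\circ f)\ge p\cdot(u_0\circ g)$ for all $p\in\bigcup_iP_i$, then $f\succsim_\bP g$.
\end{lemma}

\begin{proof}
Let $v_\bP$ be an affine representation of $\succsim_\bP$ on outcomes, and let $v_s$ be one for the unique profile on $\{s\}$. Suppose that $\bP$ is on $E$, $s\in E$, and $v_\bP(y)\ge v_\bP(x)$. By (S2), the act giving $y$ at $s$ and $x$ elsewhere is at least as good as $x$. Status-Quo Consistency gives $v_s(y)\ge v_s(x)$. Thus $v_s$ is a nondecreasing function of $v_\bP$. Both are affine and nonconstant, so they represent the same ranking. Any two states belong to a common event, so one function $u_0$ serves for all profiles.

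If $u_i(y)>u_i(x)$ for all $i$, then $x$ and $y$ have no taste disagreement, so $u_0(y)\ge u_0(x)$. The same conclusion holds when $u_i(y)\ge u_i(x)$ for all $i$: mix $y$ with $x^*$ and $x$ with $x_*$, and let the weight on these outcomes vanish. We finish as in the theorem of \citet{harsanyi}. Put $U=(u_0,u_1,\dots,u_n)$. Since $U(X)$ is convex, the vectors $\lambda(U(y)-U(x))$ with $\lambda\ge0$ form a linear subspace. On it, nonnegativity of coordinates $1,\dots,n$ implies nonnegativity of coordinate $0$. By Farkas' lemma, $u_0=\sum_i\alpha_iu_i$ up to a constant, with $\alpha\ge0$. As $u_0$ is nonconstant, $\alpha\ne0$.

For the last claim, choose unanimous bounds $x^*,x_*$ for $f(E)\cup g(E)$, strictly ranked by everyone. There are acts $f',g'$ with values in $[x_*,x^*]$ such that $u_0\circ f'=u_0\circ f$ and $u_0\circ g'=u_0\circ g$. By \eqref{eq:ct} and Common-Taste Pareto, $f'\succsim_\bP g'$. By (S2), $f\sim_\bP f'$ and $g\sim_\bP g'$.
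\end{proof}

Let $J=u_0(X)$, a nondegenerate interval. By (S2), we may regard $\succsim_\bP$ as a relation on $J^E$, and we do so from now on.

\begin{lemma}\label{lem2}
Let $\bP$ be a profile on a proper event $E$. Let $a,b\in J^E$, $c\in\inter J$, and $\varepsilon>0$ be such that $c+\varepsilon(a-b)\in J^E$. If $b=c$, or if Bayesian Consistency holds, then
\[
a\succsim_\bP b\iff c+\varepsilon(a-b)\succsim_\bP c .
\]
\end{lemma}

\begin{proof}
We first describe a move that replaces one state by another. Take $s\in E$, $t\notin E$, $a_t,b_t\in J$, and $\rho>0$ such that $\rho(a_t-b_t)=a(s)-b(s)$. When only Status-Quo Consistency is available, we also require $b=c$ and $b_t=c$.

Extend every prior by $p(t)=\rho p(s)$, obtaining a profile $\bQ$ on $E\cup\{t\}$. Extend both $a$ and $b$ by the value $b_t$ at $t$, obtaining $\hat a$ and $\hat b$. Let $\hat a'$ equal $a$ on $E\setminus\{s\}$, $b(s)$ at $s$, and $a_t$ at $t$. Every prior in $\bQ$ gives $\hat a$ and $\hat a'$ the same expectation, so $\hat a\sim_\bQ\hat a'$ by Lemma \ref{lem1}. Also, $\hat a$ agrees with $\hat b$ outside $E$, and $\hat a'$ agrees with $\hat b$ outside $E'=(E\setminus\{s\})\cup\{t\}$. Consistency therefore gives
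\[
a\succsim_\bP b\iff\hat a\succsim_\bQ\hat b\iff\hat a'\succsim_\bQ\hat b\iff \hat a'|_{E'}\succsim_{\bQ|E'}\hat b|_{E'} .
\]

Now move $s$ to $t$ with $\rho=1/\varepsilon$ and $(a_t,b_t)=(c+\varepsilon(a(s)-b(s)),\,c)$. Then move $t$ back to $s$ with $\rho=1$ and the same pair of values. The net effect is to install this pair at $s$ and to multiply the weight of $s$ in every prior by $1/\varepsilon$. Do this for each $s\in E$ in turn. At the end, all weights have been multiplied by $1/\varepsilon$, so the profile is again $\bP$.
\end{proof}

\subsection{The voting lemma}

Fix $c\in\inter J$. For a profile $\bP$ on a proper event $E$ and $g\in\R^E$, call $(\bP,g)$ \emph{accepted} if $c+\varepsilon g\succsim_\bP c$, where $\varepsilon>0$ is such that $c+\varepsilon g\in J^E$. By Lemma \ref{lem2}, the choice of $\varepsilon$ is immaterial. Lemma \ref{lem1}, transitivity, and Status-Quo Consistency yield the following transfer principle.
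\begin{itemize}
\item[(T)] Let $E,E'$ be proper events and $\bQ$ a profile on $E\cup E'$. Extend $g\in\R^E$ and $g'\in\R^{E'}$ by zero, and suppose that $q\cdot g'\ge q\cdot g$ for all $q\in\bigcup_iQ_i$. If $(\bQ|E,g)$ is accepted, then so is $(\bQ|E',g')$.
\end{itemize}

Let $Z$ be the set of $z\in\R^K$ with $z_{i-}\le z_{i+}$ for all $i$; on the SEU domain, require $z_{i-}=z_{i+}$. A \emph{ballot} is a set of the form $C(z)=\{k\in K:z_k\ge0\}$ with $z\in Z$. The ballot of $(\bP,g)$ is $C(e(\bP,g))$.

\begin{lemma}\label{lem3}
There is a family $\W_c$ of ballots such that, on every proper event, $(\bP,g)$ is accepted if and only if its ballot belongs to $\W_c$. The family contains $K$, does not contain $\emptyset$, and contains every ballot that includes one of its members.
\end{lemma}

\begin{proof}
\emph{Step 1: bets on two states.} Let $z\in Z$ with $z>-1$, and let $t\ne s$. Denote by $B_{ts}(z)$ the pair consisting of the gamble $\one_t-\one_s$ and the profile on $\{s,t\}$ in which individual $i$'s odds $p(t)/p(s)$ range over $[1+z_{i-},1+z_{i+}]$. The event $\{s,t\}$ is proper because $|\Omega|\ge3$.

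Let $r$ be a third state and let $z'\in Z$ with $z'\ge z$. In coordinates $(q(s),q(t),q(r))$, let $Q_i$ be the segment joining
\[
(1,\ 1+z_{i-},\ 1+z'_{i-})\quad\text{and}\quad(1,\ 1+z_{i+},\ 1+z'_{i+}).
\]
By (T), acceptance of $B_{ts}(z)$ implies acceptance of $B_{rs}(z')$. Taking $z'=z$ and using symmetry, $B_{ts}(z)$ is accepted if and only if $B_{rs}(z)$ is. Extending the priors by $q(r)=q(s)$ instead shows that $B_{ts}(z)$ is accepted if and only if $B_{tr}(z)$ is.

These two changes connect all ordered pairs of distinct states; for instance, $(t,s)\to(r,s)\to(r,t)\to(s,t)$. Hence the set $A$ of vectors $z$ for which $B_{ts}(z)$ is accepted does not depend on $(t,s)$. It is increasing: $z\in A$ and $z\le z'\in Z$ imply $z'\in A$.

\emph{Step 2: reduction to a bet.} Let $\bP$ be a profile on a proper event $E$, and let $g\in\R^E$ and $s\in E$. Define $\zeta\in Z$ by letting $\zeta_{i-}$ and $\zeta_{i+}$ be the minimum and maximum of $(p\cdot g)/p(s)$ over $P_i$. Each $\zeta_k$ has the same sign as $e_k(\bP,g)$. We claim that, for every $\varepsilon>0$ with $\varepsilon\zeta>-1$,
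\begin{equation}\label{eq:red}
(\bP,g)\text{ is accepted}\iff\varepsilon\zeta\in A .
\end{equation}
Choose $t\notin E$ and extend every prior by $p(t)=p(s)+\varepsilon\,p\cdot g$. This is positive and linear in $p$, so we obtain a profile on $E\cup\{t\}$. All its priors give $\varepsilon g$ and $\one_t-\one_s$ the same expectation. Its conditional on $E$ is $\bP$, and its conditional on $\{s,t\}$ is the profile of $B_{ts}(\varepsilon\zeta)$. Applying (T) in both directions proves \eqref{eq:red}.

\emph{Step 3: only signs matter.} Apply \eqref{eq:red} to $B_{ts}(z)$ with reference state $s$. Then $\zeta=z$, so membership in $A$ is unaffected by positive rescaling within $\{z>-1\}$. Thus $A$ extends to an increasing set $\bar A\subseteq Z$ that is invariant under positive rescaling, and \eqref{eq:red} says that $(\bP,g)$ is accepted if and only if $\zeta\in\bar A$.

Apply this to $B_{ts}(z)$ again, now with reference state $t$. If $p(t)/p(s)=1+w$, then $(p(t)-p(s))/p(t)=w/(1+w)$, which increases with $w$. So $z\in\bar A$ if and only if $z/(1+z)\in\bar A$, where the operation is coordinatewise. Write $T_\kappa z=z/(1+\kappa z)$. Rescaling gives
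\begin{equation}\label{eq:mob}
z\in\bar A\iff T_\kappa z\in\bar A\qquad\text{whenever }z\in Z,\ \kappa>0,\text{ and }\kappa z>-1 .
\end{equation}

Fix $z\in Z$, and take $\kappa>0$ with $\kappa|z_k|<1$ for all $k$. We have $T_{-\kappa}z\in Z$, $\kappa T_{-\kappa}z>-1$, and $T_\kappa T_{-\kappa}z=z$. By \eqref{eq:mob}, the vectors $T_\kappa z$, $z$, and $T_{-\kappa}z$ are either all in $\bar A$ or all outside it. Moreover,
\[
z-T_\kappa z=\frac{\kappa z^2}{1+\kappa z},\qquad T_{-\kappa}z-z=\frac{\kappa z^2}{1-\kappa z},
\]
and both differences are strictly positive in every coordinate where $z$ is nonzero. So if $z'\in Z$ is close enough to $z$ and has the same sign (positive, zero, or negative) in every coordinate, then $T_\kappa z\le z'\le T_{-\kappa}z$. Since $\bar A$ is increasing, $z'\in\bar A$ if and only if $z\in\bar A$.

The vectors in $Z$ with a given sign pattern form a convex set. We have shown that membership in $\bar A$ is locally constant on this set, so it is constant there.

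\emph{Step 4: ties.} For a ballot $C$, let $\sigma_C\in Z$ equal $1$ on $C$ and $-1$ elsewhere. Put $\W_c=\{C:\sigma_C\in\bar A\}$. Suppose that $(\bP,g)$ has ballot $C$. By (S2) and (S3), it is accepted if and only if $(\bP,g+\delta)$ is accepted for all small $\delta>0$. For such $\delta$, the vector $e(\bP,g+\delta)=e(\bP,g)+\delta$ has the sign pattern of $\sigma_C$. By Step 3, $(\bP,g)$ is accepted if and only if $C\in\W_c$.

The family is closed upward because $\bar A$ is increasing. Taking $g=0$ gives $K\in\W_c$, and taking $g=-1$ gives $\emptyset\notin\W_c$.
\end{proof}

\begin{lemma}\label{lem4}
Fix distinct states $r,s,t$. Suppose that, for every profile $\bQ$ on $\{r,s,t\}$, acceptance of $(\bQ|\{r,s\},\one_r-\one_s)$ and $(\bQ|\{s,t\},\one_s-\one_t)$ implies acceptance of $(\bQ|\{r,t\},\one_r-\one_t)$. Then there is a nonempty $D\subseteq N$ such that $\W_c$ consists of the ballots that include $D\times\{-\}$.
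\end{lemma}

\begin{proof}
For $L\subseteq N$, write $\bar L=L\times\{-,+\}$. For a ballot $C$, let $L(C)=\{i:(i,-)\in C\}$. Priors are written as $(q(r),q(s),q(t))$.

Let $C\in\W_c$. Give $(1,1,1)$ to individuals with both votes in $C$, and $(1,2,3)$ to those with neither. On the Bewley domain, give the segment joining $(1,1,2)$ and $(1,2,2)$ to those with only the hopeful vote in $C$. The first two bets both have ballot $C$, and the third has ballot $\overline{L(C)}$. Hence $\overline{L(C)}\in\W_c$. Since $\overline{L(C)}\subseteq C$ for every ballot, a ballot $C$ belongs to $\W_c$ if and only if $\overline{L(C)}$ does.

Next, let $\bar L,\bar L'\in\W_c$. Give $(1,1,1)$ to $L\cap L'$, $(1,1,2)$ to $L\setminus L'$, $(1,2,2)$ to $L'\setminus L$, and $(1,2,3)$ to the rest. The three bets have ballots $\bar L$, $\bar L'$, and $\overline{L\cap L'}$. Hence $\overline{L\cap L'}\in\W_c$.

Let $D$ be the intersection of all $L$ with $\bar L\in\W_c$. Then $\bar D\in\W_c$, so $D\ne\emptyset$. A ballot $C$ belongs to $\W_c$ if and only if $L(C)\supseteq D$.
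\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Assume (i), and fix $c\in\inter J$. Let $\bQ$ be a profile on $\{r,s,t\}$, and let $\varepsilon>0$ be small. By Bayesian Consistency and Lemma \ref{lem2}, $c+\varepsilon\one_r\succsim_\bQ c+\varepsilon\one_s$ holds if and only if $(\bQ|\{r,s\},\one_r-\one_s)$ is accepted. The same is true for the other pairs of states. Transitivity of $\succsim_\bQ$ thus yields the hypothesis of Lemma \ref{lem4}. Let $D$ be the resulting group.

For a profile $\bP$ on a proper event $E$ and $a,b\in J^E$, Lemmas \ref{lem2}--\ref{lem4} give
\[
a\succsim_\bP b\iff(\bP,a-b)\text{ is accepted}\iff p\cdot(a-b)\ge0\ \text{ for all }p\in\bigcup_{i\in D}P_i .
\]
Together with Lemma \ref{lem1}, this is the required representation.

Conversely, assume (ii). Common-Taste Pareto follows from \eqref{eq:ct}. If $f$ and $g$ coincide outside $G$, their expected utility difference under $p$ is $p(G)>0$ times the difference under $p(\cdot\mid G)$. This gives Bayesian Consistency. \qed

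\subsection{Proof of Theorem \ref{thm2}}

Every function \eqref{eq:M} is continuous and nondecreasing, and it satisfies $\min_kz_k\le M(z)\le\max_kz_k$. Moreover, whether $M(z)\ge c$ depends only on the set $\{k:z_k\ge c\}$.

Assume (ii). Then $V_\bP(x)=u_0(x)$ and Completeness holds. Common-Taste Pareto follows from \eqref{eq:ct} and the monotonicity of $M$. If $a=c$ outside $G$, then $e_k(\bP,a)\ge c$ if and only if $e_k(\bP|G,a|_G)\ge c$. This gives Status-Quo Consistency.

Conversely, assume (i). By Completeness, (S2), (S3), and the connectedness of $[\min a,\max a]$, each $a\in J^E$ is socially indifferent to a unique constant $V_\bP(a)$ in that interval. The function $V_\bP$ represents $\succsim_\bP$. By Lemma \ref{lem3}, on proper events and for $c\in\inter J$,
\begin{equation}\label{eq:level}
V_\bP(a)\ge c\iff\{k:e_k(\bP,a)\ge c\}\in\W_c .
\end{equation}

We claim that $\W_c\subseteq\W_{c'}$ for $c'<c$ in $\inter J$. Let $C\in\W_c$. On two states, take $a$ with one value below $c'$ and the other above $c$. Choose $\bP$ so that $e_k(\bP,a)>c$ for $k\in C$ and $e_k(\bP,a)<c'$ otherwise. Then \eqref{eq:level} gives $V_\bP(a)\ge c>c'$, and hence $C\in\W_{c'}$.

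Set $\tau_K=+\infty$. For every other nonempty $C\subseteq K$, set
\[
\tau_C=\sup\{c\in\inter J:C\in\W_c\},\qquad\text{with }\sup\emptyset=-\infty .
\]
Define $M$ by \eqref{eq:M}. Fix $\bP$ on a proper event and an act $a$. Write $V=V_\bP(a)$ and $\mu=M(e(\bP,a))$, and let $c\in\inter J$.

If $\mu>c$, some $C$ has $\tau_C>c$ and $e_k(\bP,a)>c$ for all $k\in C$. By the claim, $C\in\W_c$. Upward closure and \eqref{eq:level} give $V\ge c$.

If $V\ge c$, the ballot $C=\{k:e_k(\bP,a)\ge c\}$ belongs to $\W_c$. It is nonempty and $\tau_C\ge c$, so $\mu\ge c$.

Both $V$ and $\mu$ lie in $J$. If they differed, a number $c$ strictly between them would contradict one of these two implications. Hence $V=\mu$. \qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\emph{Corollary \ref{cor1}.} (a) If $f$ and $g$ have no taste disagreement and $f\succsim_\bP g$, then $f\succsim_i^\bP g$ for all $i\in D$ by \eqref{eq:ct}.

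(b) On two states, give individual $i$ a prior $p$ and everyone else a prior $q\ne p$. Then $P_0\ne\{q\}$ if and only if $i\in D$. Under Belief Anonymity, this does not depend on $i$.

(c) A Bewley preference relation is complete only if its belief set is a singleton. On two states, this fails when a member of $D$ has several priors or when two members of $D$ have different priors.

\medskip\noindent
\emph{Corollary \ref{cor2}.} Every ballot arises on a two-state event, so Belief Anonymity makes each $\W_c$ invariant under permutations of $N$.

(a) Mixing $c+\varepsilon g$ and $c$ half and half with the constant $c'$ shows that $\W_c=\W_{(c+c')/2}$. By symmetry, $\W_c=\W_{c'}$. So each $\tau_C$ constructed above is $-\infty$, $+\infty$, or $\sup J$. Replacing $\sup J$ by $+\infty$ does not change $M$ on $J^K$.

(b) The constant $\tau_{L\times\{-,+\}}$ depends only on $q=|L|$; call it $\tau_q$. Upward closure gives $\tau_1\le\dots\le\tau_n=+\infty$. Suppose that exactly $q$ of the expectations are at least $c$. Then $V_\bP(f)\ge c$ if and only if $q\ge1$ and $\tau_q\ge c$. This says that at least $n$ of the $2n-1$ numbers consisting of the expectations and $\tau_1,\dots,\tau_{n-1}$ are at least $c$.

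(c) The midpoint of $c+\varepsilon(\one_r-\one_s)$ and $c+\varepsilon(\one_s-\one_t)$ is $c+\frac{\varepsilon}{2}(\one_r-\one_t)$. So uncertainty aversion and Status-Quo Consistency give the hypothesis of Lemma \ref{lem4} at every $c\in\inter J$. By Belief Anonymity, the resulting group is $N$ at every $c$. The formula follows from \eqref{eq:level}. \qed

\subsection{Proof of Proposition \ref{prop1}}

We first check that updating is well defined. The function $c\mapsto I(aGc)-c=I((a-c)G0)$ is continuous, is strictly decreasing, and changes sign. So it has a unique zero, and
\begin{equation}\label{eq:upd}
(I|G)(a)\ge c\iff I(aGc)\ge c .
\end{equation}
The update inherits the first property of an evaluation. For the second, let $a\ge b$, $d=\sum_{s\in G}(a(s)-b(s))$, and $c=(I|G)(b)$. Then
\[
I((a-c-\eta d)G0)\ge I((a-c)G0)-\eta d\ge I((b-c)G0)=0,
\]
so $(I|G)(a)\ge c+\eta d$. The update of a maxmin evaluation with belief set $P$ is the maxmin evaluation with belief set $P|G$. Thus both domains are closed under updating.

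On acts with no taste disagreement, individual $i$'s ranking is represented by $I_i(u_0\circ f)$. With this observation and \eqref{eq:upd}, (ii) implies (i) as in Theorem \ref{thm2}.

Assume (i). The proof of Lemma \ref{lem1} applies and shows that $a$ is socially at least as good as $b$ whenever $I_i(a)\ge I_i(b)$ for all $i$. Theorem \ref{thm2}, applied to the SEU profiles, provides a generalized median $M$ on $\R^N$ that represents the rule there.

Let $\mathbf I$ be any profile on $E$, and let $a\in J^E$ and $c\in\inter J$. Choose a two-state event $E'$ disjoint from $E$, and $a'\in J^{E'}$ with one value on each side of $c$. For small $\varepsilon>0$, there are strictly positive priors $p_i$ on $E'$ such that
\[
p_i\cdot a'-c=\varepsilon\,(I_i(a)-c)\quad\text{for all }i .
\]
Put $\pi=\varepsilon/(1+\varepsilon)$ and define
\[
\hat I_i(h)=\pi I_i(h|_E)+(1-\pi)\,p_i\cdot h|_{E'}\qquad\text{for }h\in\R^{E\cup E'} .
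\]
This profile belongs to the domain. Its updates on $E$ and $E'$ are $\mathbf I$ and $\mathbf p=(p_i)_{i\in N}$. Also, $\hat I_i(aEc)=\hat I_i(a'E'c)$ for all $i$, so society is indifferent between these two acts. By Status-Quo Consistency,
\[
a\succsim_{\mathbf I}c\iff a'\succsim_{\mathbf p}c\iff M\big((p_i\cdot a')_{i}\big)\ge c\iff M\big((I_i(a))_{i}\big)\ge c .
\]
The last equivalence holds because the same individuals are at or above $c$ in the two vectors. Since $c\in\inter J$ is arbitrary, $M((I_i(a))_i)$ is the social certainty equivalent of $a$. \qed

\subsection{Proof of Proposition \ref{prop2}}

Assume (ii). If $f$ and $g$ have no taste disagreement and $f\succsim_\bP g$, then $f\succsim^\bP_{i^*}g$ by \eqref{eq:ct}. This is (i).

Assume (i). The first paragraph of the proof of Lemma \ref{lem1} uses no Paretian axiom and gives a common $u_0$. Common-Taste Pareto$^*$ implies $u_0(y)>u_0(x)$ whenever $u_i(y)>u_i(x)$ for all $i$. So the second paragraph applies too, and we may take $u_0=\sum_i\alpha_iu_i$.

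Suppose that no individual $i^*$ has the stated property. For each $i$, there are then a profile $\bP^i$ on an event $E_i$ and a prior $p^i\in P^i_i\setminus P_0(\bP^i)$. By separation, some $g_i\in\R^{E_i}$ satisfies $p^i\cdot g_i<0$ and $p\cdot g_i\ge0$ for all $p\in P_0(\bP^i)$. By neutrality, we may take the events $E_i$ to be disjoint. Extend priors and gambles by zero to $\bigcup_iE_i$, and put $g=\sum_ig_i$.

For each $j\in N$, choose strictly positive weights $(\pi_{ji})_{i\in N}$ that sum to one, and let $Q_j=\sum_i\pi_{ji}P^i_j$. If $\pi_{jj}$ is close enough to one, $Q_j$ contains a prior $q$ with $q\cdot g<0$. On the other hand, $\bQ|E_i=\bP^i$. Bayesian Consistency therefore gives $q\cdot g_i\ge0$ for all $q\in P_0(\bQ)$ and all $i$, and hence $q\cdot g\ge0$ for all $q\in P_0(\bQ)$.

Take $x^*,x_*$ strictly ranked by everyone, and let $x$ be their midpoint. For small $\varepsilon>0$, let $f$ have values in $[x_*,x^*]$ and satisfy $u_0\circ f=u_0(x)+\varepsilon g$. Then $f\succsim_\bQ x$, while $f\not\succsim_j^\bQ x$ for all $j$ by \eqref{eq:ct}. This contradicts (i). \qed

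\end{document}
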